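\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\EE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\N}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Res}{\mathrm{Res}\,}\newcommand{\Lalg}{L^{(\mathrm{alg})}}
\newcommand{\cs}[2]{\left(\frac{#1}{#2}\right)}

\title[Square roots of central $L$-values of cubic twists]{Square roots of the central $L$-values of cubic twists of $X_0(27)$ and Kubota's Eisenstein series}
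\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_D$ be the curve $x^3+y^3=D$. For square-free $D>1$ prime to $3$, we show that the product of the algebraic parts of $L(E_D,1)$ and $L(E_{D^2},1)$ is, up to a factor $2$ or $4$, the square of an elementary sum $C(D)$ of cubic residue symbols. This gives a test of Tunnell's type for rational points, and a finite formula for the product of the orders of the two Tate--Shafarevich groups. The Dirichlet series of the $C(D)$ is a value of Kubota's metaplectic Eisenstein series, and so has a functional equation. We deduce that these square roots are biased towards positive values, with the same exponent as cubic Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $A/\Q$ be an elliptic curve with $L(A,1)\neq0$, and let $\Lalg(A,1)$ be the quotient of $L(A,1)$ by the real period. The formula of Birch and Swinnerton-Dyer reads
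\begin{equation}\label{bsd}
\Lalg(A,1)=\frac{\#\Sha(A)\prod_\ell c_\ell}{(\#A(\Q))^2},
\end{equation}
where the $c_\ell$ are the Tamagawa factors. A finite Tate--Shafarevich group has square order, so one may ask for a natural choice of square roots of the $L$-values in a family. For quadratic twists, Waldspurger \cite{Wal1} found them among the coefficients of a modular form of weight $3/2$. This is the source of Tunnell's elementary test for congruent numbers \cite{Tun}.

We study the same question for the cubic twists
$$E_D:\ x^3+y^3=D$$
of $E=E_1=X_0(27)$. They have complex multiplication by the ring of integers $\OO_K=\Z[\omega]$ of $K=\Q(\sqrt{-3})$. Kezuka \cite{Kez1,Kez2} proved lower bounds for the $3$-adic valuation of $\Lalg(E_D,1)$ of the shape predicted by \eqref{bsd}. The whole of \eqref{bsd} is now known for these curves, by work of Coates--Wiles, Rubin and Burungale--Flach \cite{CW,Rub,BF}. For recent work in rank one, which we shall not need, see \cite{BT,OA}.

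Less is known about the square roots. Rodriguez Villegas and Zagier \cite{RVZ} expressed them as traces of singular values of modular functions when $D\equiv1\bmod 9$ is prime, and Rosu \cite{Ros} obtained formulae of this kind for composite $D$. Following a suggestion of Zagier and Kramarz \cite{ZK}, Lieman \cite{Lie} showed that the values $L(E_D,1)$ themselves are coefficients of a metaplectic form on $\mathrm{GL}_3$. As far as we know, no automorphic generating function has been found for square roots. We shall give one for the pair $E_D$, $E_{D^2}$. This is the pair that governs $E$ over the pure cubic field $\Q(\sqrt[3]{D})$.

Write $\cs{\beta}{\alpha}$ for the cubic residue symbol and $\N$ for the norm from $K$ to $\Q$. Put $R=\Z+3\OO_K$. For coprime $\alpha,\beta\in R$, let $[\alpha,\beta]$ be $\cs{\beta}{\alpha}$ if $3\nmid\alpha$, and $\cs{\alpha}{\beta}$ if $3\nmid\beta$. The two definitions agree when both apply. For $D\geqslant1$, define
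$$C(D)=\frac14\sum_{\substack{\alpha,\beta\in R\ \mathrm{coprime}\\ \N\alpha+\N\beta=D}}[\alpha,\beta].$$
The substitutions $(\alpha,\beta)\mapsto(-\beta,\alpha)$ and $(\alpha,\beta)\mapsto(\bar\alpha,\bar\beta)$ show that $C(D)\in\Z$.

\begin{thm}\label{thmA}
Let $D>1$ be square-free and prime to $3$. Then
$$C(D)^2=\nu_D\,\Lalg(E_D,1)\,\Lalg(E_{D^2},1),$$
where $\nu_D=4$ if $D\equiv\pm1\bmod9$, and $\nu_D=2$ otherwise.
\end{thm}

\begin{cor}\label{corA}
Let $D>2$ be square-free, and suppose that $C(D)\neq0$. Then neither $D$ nor $D^2$ is a sum of two rational cubes, and
$$\#\Sha(E_D)\cdot\#\Sha(E_{D^2})=\left(\frac{C(D)}{2\cdot3^{k(D)}}\right)^2.$$
Here $k(D)$ is the number of primes $\ell\equiv1\bmod3$ dividing $D$, increased by one if $D\equiv1\bmod9$.
\end{cor}

Theorem \ref{thmA} attaches a sign to each square root. The next result shows that these signs fit together as $D$ varies. Put $\xi_K(s)=(\sqrt3/2\pi)^s\Gamma(s)\zeta_K(s)$.

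\begin{thm}\label{thmB}
The function
$$\Lambda(s)=\xi_K(3s-2)\sum_{D\geqslant1}C(D)D^{-s}$$
continues meromorphically to $\mathbb{C}$, and satisfies $\Lambda(s)=\Lambda(2-s)$. Its only singularities are simple poles at $s=4/3$ and $s=2/3$.
\end{thm}

The pole has no counterpart for cusp forms of weight $3/2$. It survives when we keep only the square-free $D$. Let $\eta$ be the quadratic character modulo $3$, and let $a_\ell$ be the trace of Frobenius of $E$ at $\ell$. Let $\vartheta(z,y)$ be Kubota's cubic theta function on hyperbolic $3$-space, scaled to have constant term $y^{2/3}$.

\begin{thm}\label{thmC}
Let $\Psi$ be a smooth function with compact support in $(0,\infty)$. For every $\varepsilon>0$,
$$\sum_{D\ \text{\rm square-free}}C(D)\Psi(D/X)=c\,X^{4/3}\int_0^\infty\Psi(x)x^{1/3}\,dx+O_{\Psi,\varepsilon}\big(X^{53/40+\varepsilon}\big),$$
where
$$c=\frac{2\big(\vartheta(0,1)-\frac13\big)}{9L(2,\eta)}\prod_{\ell\equiv1\bmod3}\left(1-\frac{a_\ell(a_\ell-1)}{\ell(\ell+1)^2}\right)>0.$$
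\end{thm}

By Theorem \ref{thmA}, the natural size of $C(D)$ is $D^{1/2}$, so random signs would give a sum of size about $X$. Instead, smoothed sums of $C(D)/\sqrt D$ grow like $X^{5/6}$. This is the exponent found by Patterson \cite{Pat} for normalised cubic Gauss sums, which lies behind Kummer's bias (see \cite{DR}).

All three theorems are unconditional. Our method does not separate $E_D$ from $E_{D^2}$. Nor does it construct points: when $C(D)=0$ in Theorem \ref{thmA}, we need the Birch--Swinnerton-Dyer conjecture to conclude that $D$ or $D^2$ is a sum of two cubes.

The proofs rest on one identity, Lemma \ref{key}. We regard $(\alpha,\beta)$ as a quaternion of norm $D$, and hence as a special point of conductor $D$ in the sense of Gross \cite{Gro}. The identity says that the value at this point of the character of $K(\sqrt[3]{D})/K$ is Kubota's symbol of $(\alpha,\beta)$. For fixed $D$, the sum over $(\alpha,\beta)$ is therefore a toric period, and Waldspurger's formula \cite{Wal2} applies (Section 3). The sum over all $D$ is an Eisenstein series (Section 4). Without the cubic symbol, the link between such series and Hermitian forms is classical \cite{EGM}. In Section 5 we use Hecke operators on the quaternion algebra to sieve for square-free $D$.

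\section{The Birch--Swinnerton-Dyer Formula.}

We recall the invariants of $E_D$; see \cite{ZK,Wat}. Let $D=mn^2$, where $mn$ is square-free and prime to $3$. Then
\begin{equation}\label{hecke}
L(E_D,s)=\sum_{\alpha\equiv1\bmod3}\cs{D}{\alpha}\bar\alpha\,(\N\alpha)^{-s}.
\end{equation}
The conductor is $9(mn)^2$ if $D\equiv\pm2\bmod9$, and $27(mn)^2$ otherwise. The root number is $\eta(mn)$ if $D\equiv\pm1\bmod9$, and $-\eta(mn)$ otherwise. The real period is $\Omega/\sqrt[3]{D}$, where $\Omega$ is that of $E$, and $L(E,1)=\Omega/3$. The torsion subgroup is trivial for $D>2$. For $\ell\mid D$, we have $c_\ell=3$ or $1$ according as $\ell\equiv1$ or $2\bmod3$. Finally, $c_3=3,2,1$ for $D\equiv\pm1,\pm2,\pm4\bmod9$ respectively.

If $L(E_D,1)\neq0$, then $E_D(\Q)$ and $\Sha(E_D)$ are finite and \eqref{bsd} holds \cite{CW,Rub,BF}. In particular, $L(E_D,1)\geqslant0$ for all $D$.

\begin{proof}[Proof of Corollary \ref{corA}, assuming Theorem \ref{thmA}]
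For coprime $\alpha,\beta\in R$, the number $\N\alpha+\N\beta$ is prime to $3$. Hence $3\nmid D$, and both $L$-values are non-zero. Thus both groups of rational points are trivial. The root number of $E_D$ forces $D\equiv1,2$ or $5\bmod9$. The product of the Tamagawa factors of the two curves is $9^{k(D)}$ in the first case, and $2\cdot9^{k(D)}$ in the others. Now apply \eqref{bsd}.
\end{proof}

\section{Cubic Twists and Quaternions.}

Put $\lambda=\sqrt{-3}$. Recall that $\cs{\alpha}{\beta}=\cs{\beta}{\alpha}$ when $\alpha,\beta\equiv\pm1\bmod3$, and that $\cs{\omega}{\alpha}$ and $\cs{\lambda}{\alpha}$ depend only on $\alpha\bmod9$. Conjugating both entries conjugates the symbol. It follows that $\cs{\lambda}{r}=1$ for $r\in\Z$ prime to $3$, and that $\cs{\bar\gamma}{\gamma}=1$ if $\gamma\equiv1\bmod3$ is prime to $\bar\gamma$.

Let $B=K\oplus jK$, where $j^2=-1$ and $\alpha j=j\bar\alpha$. This is the quaternion algebra ramified at $3$ and $\infty$. The order $\OO=\OO_K\oplus j\OO_K$ is maximal and has class number one. Its $12$ units are generated by $\omega$ and $j$. The reduced norm of $x=\alpha+j\beta$ is $n(x)=\N\alpha+\N\beta$. We call $x$ \emph{primitive} if $\alpha$ and $\beta$ are coprime, and use the same word in the completions $\OO_\ell$.

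Let $\ell\neq3$, and let $x\in\OO_\ell$ be primitive with $\ell\mid n(x)$. The elements $x$ and $xj=-\bar\beta+j\bar\alpha$ are primitive vectors in the right $\OO_{K,\ell}$-module $\OO_\ell$, and their determinant is $n(x)$. Hence $xj\equiv xt\bmod\ell$ for a unique $t\in(\OO_K/\ell)^\times$. Put $\chi_\ell(x)=\cs{t}{\ell}$. Then
\begin{equation}\label{inv}
\chi_\ell(\gamma x)=\chi_\ell(x),\qquad \chi_\ell(xu)=\cs{u}{\ell}\chi_\ell(x),
\end{equation}
for $\gamma\in\OO_\ell$ with $\gamma x$ primitive, and for $u\in\OO_{K,\ell}^\times$. Indeed, the first operation preserves $t$, and the second multiplies it by $\bar u/u$. For primitive $x\in\OO$ with $3\nmid n(x)$, define
$$W(x)=\prod_{\ell\mid n(x)}\chi_\ell(x)^{\ord_\ell n(x)}.$$
Put $W(x)=0$ for all other $x\in\OO$. The function $W$ is left invariant under $\OO^\times$.

\begin{lem}\label{key}
Let $x=\alpha+j\beta\in\OO$ be primitive, with $3\nmid n(x)$ and $\alpha\equiv\pm1\bmod3$. Then
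$$W(x)=e(x)\cs{\beta}{\alpha},$$
where $e(x)$ depends only on $x\bmod9$, and $e(x)=1$ if $\beta\in R$.
\end{lem}

\begin{proof}
We may assume that $\beta\neq0$. Put $D=n(x)$, and write $\beta=u\lambda^k\beta_0$, with $u$ a unit and $\beta_0\equiv1\bmod3$. We prove the formula with
$$e(x)=\cs{u}{\N\alpha}\cs{u}{D}^{-1}.$$
If $k\geqslant2$, then $D\equiv\N\alpha\bmod9$, so $e(x)=1$. If $k\leqslant1$, then $u$ is determined by $\beta\bmod9$, and $u=\pm1$ if $\beta\in R$. Thus $e(x)$ has the stated properties.

Suppose first that $\alpha$ is prime to $\bar\beta$. Then $\alpha$ and $\beta$ are prime to $D$, and $t\equiv-\bar\beta/\alpha$ at each prime dividing $D$. So $W(x)=\cs{\bar\beta}{D}\cs{\alpha}{D}^{-1}$. By reciprocity,
$$\cs{\alpha}{D}=\cs{\beta}{\alpha}\cs{\bar\beta}{\alpha},\qquad \cs{\bar\beta_0}{D}=\cs{\N\alpha}{\bar\beta_0}=\cs{\bar\beta_0}{\N\alpha}.$$
The second equation gives
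$$\cs{\bar\beta}{D}=e(x)\cs{\bar\beta}{\N\alpha}=e(x)\cs{\bar\beta}{\alpha}\cs{\beta}{\alpha}^{-1}.$$
Hence $W(x)=e(x)\cs{\beta}{\alpha}^{-2}=e(x)\cs{\beta}{\alpha}$.

In general, let $\gamma\equiv1\bmod3$ generate the ideal $(\alpha,\bar\beta)$. Write $\alpha=\gamma\alpha'$ and $\beta=\bar\gamma\beta'$, so that $x=\gamma x'$ with $x'=\alpha'+j\beta'$. The first case applies to $x'$, and $e(x')=e(x)$. We have $t\equiv\bar\alpha'/\beta'$ at the primes dividing $\gamma$, and $t\equiv-\bar\beta'/\alpha'$ at those dividing $\bar\gamma$. Since $D=\gamma\bar\gamma\,n(x')$, we find from \eqref{inv} that
$$\frac{W(x)}{W(x')}=\cs{\bar\alpha'}{\gamma}\cs{\beta'}{\gamma}^{-1}\cs{\bar\beta'}{\bar\gamma}\cs{\alpha'}{\bar\gamma}^{-1}=\cs{\beta'}{\gamma}\cs{\bar\gamma}{\alpha'}.$$
As $\cs{\bar\gamma}{\gamma}=1$, this is also the quotient of $\cs{\beta}{\alpha}$ by $\cs{\beta'}{\alpha'}$.
\end{proof}

Since $jx=-\beta+j\alpha$, it follows that $W(x)=[\alpha,\beta]$ for every primitive $x\in R+jR$.

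The set $\OO^\times\backslash(\OO/3\OO)^\times$ has six elements, three of norm $1$ and three of norm $2$ modulo $3$. Functions $\varphi$ on this set give automorphic forms on $B^\times\backslash\widehat B^\times$ by the rule $\tilde\varphi(bu)=\varphi(u_3)$, for $b\in B^\times$ and $u\in\widehat\OO^\times$. Those with sum zero on each of the two triples are orthogonal to the one-dimensional representations. Under the Jacquet--Langlands correspondence, they belong to newforms of weight $2$, trivial character and level dividing $27$. The only such newform is that of $E$. Let $\pi$ be the corresponding representation of $\widehat B^\times$.

Let $\delta$ be the characteristic function of the two cosets of $1$ and $1+j$. From now on we take $\varphi=\delta-\frac13$, and put $\varphi(x)=0$ if $3\mid n(x)$. Then $\tilde\varphi\in\pi$, so
\begin{equation}\label{eigen}
\sum_{\gamma\in\OO,\ n(\gamma)=\ell}\varphi(\gamma x)=12\,a_\ell\,\varphi(x)\qquad(\ell\neq3).
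\end{equation}
Define
$$S(D)=\frac1{12}\sum_{x\in\OO,\ n(x)=D}W(x)\varphi(x).$$

For $k\geqslant1$, let $\mathcal{X}(\ell^k)$ be the set of cosets $\OO_\ell^\times x$ with $x$ primitive and $\ord_\ell n(x)=k$. Identify $\OO_\ell$ with $\mathrm{End}_{\Z_\ell}(\OO_{K,\ell})$. Such a coset is determined by the kernel of $x$ on $\OO_K/\ell^k$, and the kernels that occur are the cyclic subgroups generated by a unit. Thus $\OO_{K,\ell}^\times$ acts transitively on $\mathcal{X}(\ell^k)$, and $\#\mathcal{X}(\ell^k)=\ell^k(1-\eta(\ell)/\ell)$. Because $\OO$ has class number one, the cosets $\OO^\times x$ of primitive elements of norm $D$ correspond bijectively to
$$\mathcal{X}(D)=\prod_{\ell^k\|D}\mathcal{X}(\ell^k)\qquad(3\nmid D).$$

\begin{lem}\label{cubes}
We have $C(D)=S(D)$ unless $D$ is a cube prime to $3$. In that case,
$$C(D)-S(D)=\frac D3\prod_{\ell\mid D}\left(1-\frac{\eta(\ell)}{\ell}\right).$$
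\end{lem}

\begin{proof}
Both sums vanish if $3\mid D$. Otherwise, each $x$ with $\delta(x)=1$ is uniquely of the form $\omega^ix'$, with $i\in\{0,1,2\}$ and $x'\in R+jR$. So $C(D)=\frac1{12}\sum W(x)\delta(x)$, and $C(D)-S(D)=\frac13\sum_{\mathcal{X}(D)}W(x)$. By \eqref{inv}, the sum of $\chi_\ell^k$ over $\mathcal{X}(\ell^k)$ vanishes unless $3\mid k$.
\end{proof}

We use Waldspurger's formula in the following form (\cite{Wal2}, \cite[Theorem 1.4]{YZZ}). There is a constant $c_\pi$ such that, for all characters $\chi$ of $\widehat K^\times/K^\times\widehat\Q^\times$ and all $f=\otimes f_p\in\pi$,
\begin{equation}\label{wald}
\Big|\int_{\widehat K^\times/K^\times\widehat\Q^\times}f(t)\chi^{-1}(t)\,dt\Big|^2=c_\pi L(E/K,\chi,1)\prod_pI_p,
\end{equation}
$$I_p=\frac{L_p(1,\eta)L_p(1,\mathrm{ad}\,\pi)}{\zeta_p(2)L_p(E/K,\chi,1)}\int_{K_p^\times/\Q_p^\times}\langle\pi(t)f_p,f_p\rangle\chi^{-1}(t)\,dt.$$
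Here the global quotient and the groups $\OO_{K,p}^\times/\Z_p^\times$ have volume one. We have $I_p=1$ if $p\neq3$, $\chi$ is unramified at $p$, and $f_p$ is a spherical unit vector. The local calculation below is of a standard kind; compare \cite{Gro,CST}.

\begin{prop}\label{period}
For all $D$ prime to $3$,
\begin{equation}\label{bound}
S(D)^2\ll_\varepsilon D^{1+\varepsilon}L(E_D,1)L(E_{D^2},1).
\end{equation}
If $D$ is also square-free, then $S(D)^2=\nu_D\,D\,L(E_D,1)L(E_{D^2},1)/\Omega^2$.
\end{prop}

\begin{proof}
Let $\chi$ be the character of $K(\sqrt[3]{D})/K$ whose restriction to $\OO_{K,\ell}^\times$ is $\cs{\cdot}{\ell}^{\ord_\ell D}$ for all $\ell\neq3$. It is trivial on $\widehat\Q^\times$, its conductor divides $3D$, and $L(E/K,\chi,s)=L(E_D,s)L(E_{D^2},s)$. We apply \eqref{wald} to
$$f(g)=\sum_{x\in\mathcal{X}(D)}W(x)\tilde\varphi(gx^{-1}),$$
where $x$ has component $1$ at primes not dividing $D$. By \eqref{inv}, the function $f\chi^{-1}$ on $\widehat K^\times$ is invariant under the $u\in\widehat\OO_K^\times$ with $u_3\equiv1\bmod3$. These elements generate $\widehat K^\times/K^\times$, so the global integral equals $f(1)$. Choosing global representatives for $\mathcal{X}(D)$, we see that $f(1)=S(D)$. This is real by Lemma \ref{cubes}.

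At $3$, the Euler factor $L_3(E/K,\chi,1)$ is $1$ and $K_3^\times/\Q_3^\times$ is compact. So $I_3$ is a fixed multiple of the squared length of the projection of $\varphi$ to the eigenspace of $\chi|_{K_3^\times}$. Now $K_3^\times$ acts through the group generated by $\lambda$ and $\omega$. The element $\lambda$ acts by $\alpha+j\beta\mapsto\alpha-j\beta$, which fixes $\varphi$. It lies in the kernel of $\chi|_{K_3^\times}$, since $\lambda^2\in\Q_3^\times$ and $\chi^3=1$. The value of $\chi|_{K_3^\times}$ at $\omega$ is $\cs{\omega}{D}^{-1}$, which is $1$ exactly when $D\equiv\pm1\bmod9$. Right multiplication by $\omega$ fixes the three cosets of norm $1$, and permutes those of norm $2$ cyclically. On each triple, $\varphi$ takes the values $\frac23,-\frac13,-\frac13$. Hence the squared length is $\frac23$ if $D\equiv\pm1\bmod9$, and $\frac13$ otherwise. Thus $I_3$ is a fixed multiple of $\nu_D$.

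Next let $\ell^k\|D$. The translates of the spherical unit vector are indexed by the vertices of the tree of $\mathrm{PGL}_2(\Q_\ell)$. Two of them at distance $r$ have inner product $\rho_r$, where
$$\rho_2=\frac{a_\ell^2-\ell-1}{\ell(\ell+1)},\qquad|\rho_r|\leqslant(r+1)\ell^{-r/2}.$$
The inequality follows from Hasse's bound. The vector $f_\ell$ is a sum over $h=\#\mathcal{X}(\ell^k)$ vertices at distance $k$ from the origin, with coefficients $\chi_\ell^k$. The units contribute $\|f_\ell\|^2$ to the local integral. At most $\ell^i$ of our vertices lie at distance $2i$ from a given one, so $\|f_\ell\|^2\leqslant(k+1)^2h$.

There is no other contribution if $\ell$ is inert. If $\ell$ splits, then $K_\ell^\times$ translates an apartment through the origin, and the path from the origin to each of our vertices leaves this apartment at once. A translation by $i\neq0$ therefore contributes, in absolute value, $|\rho_{2k+|i|}|\,|\sum_{\mathcal{X}(\ell^k)}\chi_\ell^k|^2$. This is zero if $3\nmid k$, and its sum over $i$ is always $O(k\ell^k)$. So $I_\ell\ll(k+1)^2\ell^k$, which proves \eqref{bound}.

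If $k=1$, the vertices are at mutual distance $2$ and the coefficients have sum zero. The local integral is then
$$h(1-\rho_2)=\frac{h\big((\ell+1)^2-a_\ell^2\big)}{\ell(\ell+1)}.$$
Moreover $L_\ell(E/K,\chi,1)=1$, $L_\ell(1,\eta)=\ell/h$ and
$$L_\ell(1,\mathrm{ad}\,\pi)^{-1}=(1-\ell^{-1})\big((\ell+1)^2-a_\ell^2\big)\ell^{-2}.$$
Hence $I_\ell=\ell$. This proves the asserted equality up to a factor independent of $D$. That factor is $1$, because $S(1)=\frac23$, $\nu_1=4$ and $L(E,1)=\Omega/3$.
\end{proof}

For square-free $D$, the product of the real periods of $E_D$ and $E_{D^2}$ is $\Omega^2/D$. So Lemma \ref{cubes} and Proposition \ref{period} prove Theorem \ref{thmA}.

\section{Eisenstein Series.}

We now identify $x=\alpha+j\beta$ with the row vector $v=(\beta,\alpha)$, on which $\SL_2(\OO_K)$ acts from the right. For $w=(z,y)\in\mathbb{C}\times\mathbb{R}_{>0}$, put
$$H_w(v)=\frac{|\beta z+\alpha|^2+|\beta|^2y^2}{y}.$$
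Then $H_{gw}(v)=H_w(vg)$. At $w_0=(0,1)$ we have $H_{w_0}(v)=n(x)$.

Let $\Gamma(m)\subset\SL_2(\OO_K)$ be the principal congruence subgroup of level $m$. Kubota \cite{Kub} showed that $\kappa\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=\cs{c}{d}$ is a character of $\Gamma(3)$. It extends to a character of $\Gamma_2=\Gamma(3)\SL_2(\Z)$ which is trivial on $\SL_2(\Z)$ \cite[\S2]{Pat}. Its restriction to $\Gamma(9)$ is invariant under conjugation by $\SL_2(\OO_K)$. Indeed, this group is generated by $\SL_2(\Z)$ and the upper unipotent matrices, and $\cs{c}{d}$ depends only on $d\bmod c$ when $9\mid c$.

Let $\cS$ be the space of functions $F$ on primitive vectors with $F(v\gamma)=\kappa(\gamma)F(v)$ for all $\gamma\in\Gamma(9)$. We extend them by zero to the other vectors. The space $\cS$ is stable under $F\mapsto F^g$, where $F^g(v)=F(vg^{-1})$ and $g\in\SL_2(\OO_K)$.

\begin{lem}\label{space}
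A function lies in $\cS$ if and only if, on each class modulo $9$, it is a constant multiple of $\cs{\beta}{\alpha}$ when $\lambda\nmid\alpha$, and of $\cs{\alpha}{\beta}$ when $\lambda\mid\alpha$. The product of $W$ with any function of $x\bmod3$ lies in $\cS$.
\end{lem}

\begin{proof}
The group $\Gamma(9)$ is transitive on the primitive vectors in each class modulo $9$. For classes congruent to $(0,1)$ modulo $3$, the first assertion is thus Kubota's theorem. We reach all classes with $\lambda\nmid\alpha$ by scaling by a unit and adding a multiple of $\alpha$ to $\beta$. These operations preserve $\cS$, and change $\cs{\beta}{\alpha}$ by a factor depending only on $\alpha\bmod9$. The substitution $(\beta,\alpha)\mapsto(\alpha,-\beta)$ gives the remaining classes. The second assertion follows from Lemma \ref{key} and the left invariance of $W$ under $\OO^\times$.
\end{proof}

For $m\in\OO_K$ prime to $3$, let $\cS(m)$ be spanned by the products $F\Phi$, where $F\in\cS$, and $\Phi$ is a function of $v\bmod m$ with $\Phi(u^3v)=\Phi(v)$ for all $u\in(\OO_K/m)^\times$. This space is stable under $\SL_2(\OO_K)$, and its dimension is $O((\N m)^{1+\varepsilon})$. For $F\in\cS(m)$, let $\|F\|^2$ be the mean of $|F|^2$ over the primitive vectors modulo $9m$, and put
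$$\EE(F,w,s)=\sum_vF(v)H_w(v)^{-s}\qquad(\mathrm{Re}\,s>2).$$
This is a combination of Eisenstein series for $\Gamma(9m)$ with a unitary character, and $\EE(F,gw,s)=\EE(F^g,w,s)$.

We use the general theory of such series \cite{Kub,EGM}. They continue meromorphically, and their poles in $\mathrm{Re}\,s>1$ are those of their constant terms. On $\mathrm{Re}\,s=1$ they are holomorphic, and the scattering matrix in their functional equation is unitary. Throughout, $s=\sigma+it$, and $\mathrm{Res}$ denotes the residue at $s=4/3$.

\begin{lem}\label{const}
Let $F\in\cS(m)$, and let $M_F(\beta)$ be the mean value of the periodic function $\alpha\mapsto F(\beta,\alpha)$. The constant term of $\EE(F,w,s)$ at $\infty$ is
$$y^s\sum_{u\in\OO_K^\times}F(0,u)+y^{2-s}b(F,s),$$
where
\begin{equation}\label{b}
b(F,s)=\frac{2\pi}{\sqrt3\,(s-1)}\,\frac{\zeta_K^{(3m)}(3s-3)}{\zeta_K^{(3m)}(3s-2)}\sum_{\beta_1}\frac{M_F(\beta_1)}{(\N\beta_1)^{s-1}}.
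\end{equation}
Here $\beta_1$ runs over the non-zero elements all of whose prime factors divide $3m$, and $\zeta_K^{(3m)}$ is $\zeta_K$ without its Euler factors at these primes.
\end{lem}

\begin{proof}
Averaging over $z$ gives a constant term of the stated shape, with
$$b(F,s)=\frac{2\pi}{\sqrt3\,(s-1)}\sum_{\beta\neq0}M_F(\beta)(\N\beta)^{1-s}.$$
Write $\beta=\beta_1\beta_0$, with $\beta_0\equiv1\bmod3$ prime to $m$. By Lemma \ref{space} and reciprocity, $F(\beta,\alpha)$ is the product of $\cs{\alpha}{\beta_0}$ and a function of $\alpha$ modulo a power of $3m$. So $M_F(\beta)=0$ unless $\beta_0=\gamma^3$ with $\gamma\equiv1\bmod3$. In that case $\gamma^3\equiv1\bmod9$. Hence $F(\beta,\alpha)=F(\beta_1,\alpha')$ whenever $\alpha$ is prime to $\gamma$ and $\alpha\equiv\gamma^3\alpha'$ modulo a high power of $3m$. It follows that
$$M_F(\beta_1\gamma^3)=M_F(\beta_1)\prod_{\mathfrak p\mid\gamma}(1-\N\mathfrak p^{-1}).$$
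Summing over $\gamma$ gives \eqref{b}.
\end{proof}

\begin{prop}\label{eis}
Let $F\in\cS(m)$.
\begin{enumerate}
\item In $\sigma>1$, the function $\EE(F,w,s)$ is holomorphic apart from at most a simple pole at $s=4/3$.
\item Let $\mathfrak p\nmid3m$ be a prime, and let $\mathbf 1_{\mathcal L}$ be the characteristic function of a line $\mathcal L\subset(\OO_K/\mathfrak p)^2$. Then
$$\Res\EE(F\mathbf 1_{\mathcal L},w,s)=\frac{\Res\EE(F,w,s)}{\N\mathfrak p+1}.$$
\item There is an absolute constant $A$ such that, for $1+\varepsilon\leqslant\sigma\leqslant3$ and $|s-4/3|\geqslant\varepsilon$,
$$\EE(F,w_0,s)\ll_\varepsilon(\N m)^{1/2+\varepsilon}\|F\|\big(|t|^{-1/2}+|t|^A\big).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) The constant terms at the various cusps are those of the $\EE(F^g,w,s)$ at $\infty$. The last sum in \eqref{b} converges absolutely for $\sigma>1$, so the only possible pole there is that of $\zeta_K(3s-3)$.

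(2) Put $q=\N\mathfrak p$ and $\Phi=\mathbf 1_{\mathcal L}-1/(q+1)$. Then $\Phi$ has sum zero on $\mathbb{P}^1(\OO_K/\mathfrak p)$. Thus $M_{F\Phi}(\beta)$ equals $-q^{-1}\Phi(0,1)M_F(\beta)$ if $\mathfrak p\nmid\beta$, and $\Phi(0,1)M_F(\beta)$ if $\mathfrak p\mid\beta$. By the proof of Lemma \ref{const}, the last sum in \eqref{b} for $F\Phi$ therefore contains the factor
$$-q^{-1}+(1-q^{-1})\sum_{i\geqslant1}q^{3i(1-s)}.$$
This vanishes at $s=4/3$. The same applies to each $(F\Phi)^g$, so $\EE(F\Phi,w,s)$ has no pole there.

(3) Average over $g\in\SL_2(\OO_K/9m)$. By the Cauchy--Schwarz inequality, the mean of $|M_{F^g}(\beta_1)|^2$ is at most $\|F\|^2$. So \eqref{b} shows that both coefficients in the constant term of $\EE(F^g,w,s)$ have mean square at most
$$Q\|F\|^2,\qquad Q\ll_\varepsilon(\N m)^\varepsilon(1+|t|)^{O(1)}.$$
Truncate the Eisenstein series at height $2$, which does not affect a small fixed ball $\mathcal B$ about $w_0$. By the Maass--Selberg relation, the mean over $g$ of $\int_{\mathcal B}|\EE(F^g,w,s)|^2$ is $O_\varepsilon(Q\|F\|^2(1+|t|^{-1}))$.

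Now let $F_i$ run over an orthonormal basis of $\cS(m)$. The sum $\sum_i|\EE(F_i^g,w,s)|^2$ does not depend on $g$. Hence
$$\int_{\mathcal B}\sum_i|\EE(F_i,w,s)|^2\ll_\varepsilon Q\,(1+|t|^{-1})\dim\cS(m).$$
We may take $F/\|F\|$ as one of the $F_i$. Finally, the value at $w_0$ of a Laplace eigenfunction with eigenvalue $s(2-s)$ is bounded by $(1+|s|)^{O(1)}$ times its $L^2$-norm on $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The primitive vectors in $R^2$ are the bottom rows of the matrices $g\in\Gamma_2$. Put $F_0(v)=\kappa(g)$ for these vectors, and $F_0(v)=0$ otherwise. Then $F_0\in\cS$. It is invariant under $\SL_2(\Z)$, and equals $\cs{\beta}{\alpha}$ when $v\equiv(0,1)\bmod3$. So $F_0(v)=[\alpha,\beta]$ on its support. Let $\EE_0=\frac12\EE(F_0,\cdot,\cdot)$, which is the Eisenstein series of $\Gamma_2$ at $\infty$. We obtain
\begin{equation}\label{gen}
\sum_{D\geqslant1}C(D)D^{-s}=\tfrac12\EE_0(w_0,s).
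\end{equation}

The functional equation of $\EE_0$ goes back to \cite{Kub,Pat}; we derive the form that we need. Take $m=1$ in Lemma \ref{const}. We have $M_{F_0}(\pm1)=\frac13$, and $M_{F_0}(\pm\lambda^{3i})=\frac29$ for $i\geqslant1$. Any other $\beta_1$ either lies outside $R$, or is a multiple of $3$ for which the character $\cs{\beta_1}{\cdot}$ is non-trivial. In both cases $M_{F_0}(\beta_1)=0$. The last sum in \eqref{b} is therefore $\frac23(1-3^{2-3s})/(1-3^{3-3s})$. So $\EE_0$ has constant term
$$y^s+\phi(s)y^{2-s},\qquad\phi(s)=\frac{\xi_K(3s-3)}{\xi_K(3s-2)}.$$

Since $|\phi(s)|=1$ on $\sigma=1$, unitarity forces the other entries in this row of the scattering matrix to vanish. Hence $\EE_0(w,s)=\phi(s)\EE_0(w,2-s)$, that is, $\Lambda(s)=\Lambda(2-s)$. As $\phi(1)=-1$, we have $\EE_0(w,1)=0$, and this cancels the pole of $\xi_K(3s-2)$ at $s=1$. By Proposition \ref{eis}(1), the only possible pole of $\Lambda$ in $\sigma\geqslant1$ is a simple one at $s=4/3$. The next lemma shows that it is present.
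\end{proof}

\begin{lem}\label{res}
We have $\vartheta(w_0)>0.6$, and
$$\Res\sum_DC(D)D^{-s}=\frac{2\vartheta(w_0)}{9L(2,\eta)},\qquad c_0:=\Res\sum_DS(D)D^{-s}=\frac{2\big(\vartheta(w_0)-\frac13\big)}{9L(2,\eta)}.$$
\end{lem}

\begin{proof}
The residue of $\EE_0$ is a multiple of $\vartheta$. The factor is $\Res\phi=4/(9L(2,\eta))$, so \eqref{gen} gives the first formula. It also shows that $\vartheta(w_0)$ is real. By Lemma \ref{cubes},
$$\sum_D\big(C(D)-S(D)\big)D^{-s}=\frac{(1-3^{3-3s})\zeta(3s-3)}{3L(3s-2,\eta)}.$$
This has residue $2/(27L(2,\eta))$, which gives the second formula.

Patterson computed the Fourier coefficients of $\vartheta$ (\cite[Theorem 8.1]{Pat}; see also \cite{DR}). We need only the following consequence. With $a=4\pi/3^{3/2}>2.41$,
$$\vartheta(w_0)=1+\sum_{0\neq\mu\in R}\tau(\mu)K_{1/3}(a|\mu|),\qquad|\tau(\mu)|\leqslant2|\mu|^{1/3}.$$
Since $K_{1/3}(x)\leqslant K_{1/2}(x)=(\pi/2x)^{1/2}e^{-x}$, we get
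$$|\vartheta(w_0)-1|\leqslant1.62\sum_{0\neq\mu\in R}e^{-2.41|\mu|}.$$
The ring $R$ has $2,2,4,6$ elements of norm $1,4,7,9$. These contribute less than $0.21$ to the sum, and the elements of larger norm contribute less than $0.01$. So $|\vartheta(w_0)-1|<0.36$.
\end{proof}

\section{The Bias.}

For square-free $r$ prime to $3$, put $Z_r(s)=\sum_{r^2\mid D}S(D)D^{-s}$. This is a value of an Eisenstein series of level $9r^2$. A direct use of Proposition \ref{eis}(3) would be too weak for the sieve, so we first lower the level to $9r$.

Let $N_\ell=\#\mathbb{P}^1(\OO_K/\ell)$. Let $g$ be the multiplicative function on square-free integers prime to $3$ with
$$g(\ell)=\frac{a_\ell(a_\ell-1)}{\ell N_\ell}.$$
If $\ell\equiv1\bmod3$, then $N_\ell=(\ell+1)^2$. If $\ell\equiv2\bmod3$, then $N_\ell=\ell^2+1$ and $a_\ell=0$.

\begin{prop}\label{sieve}
We have $\Res Z_r=c_0\,g(r)$. In the region of Proposition \ref{eis}(3),
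$$Z_r(s)\ll_\varepsilon r^\varepsilon\big(|t|^{-1/2}+|t|^A\big).$$
\end{prop}

\begin{proof}
For $\ell\neq3$ we define four functions on the elements of non-zero norm in $\OO_\ell$. They vanish on imprimitive elements, and we extend them by zero outside $\OO_\ell$. For primitive $x$ with $k=\ord_\ell n(x)$, their values are as follows.
$$\begin{array}{c|ccc}
&k=0&k=1&k\geqslant2\\\hline
W_\ell&1&\chi_\ell(x)&\chi_\ell(x)^k\\
W'_\ell&0&0&\chi_\ell(x)^k\\
G_\ell^\pm&0&\chi_\ell(x)^{1\pm1}&\chi_\ell(x)^{k\pm1}
\end{array}$$
Put $TG(x)=\sum_\gamma G(\gamma^{-1}x)$, where $\gamma$ runs over the $\ell+1$ cosets $\gamma\OO^\times$ of elements of norm $\ell$. We claim that
\begin{equation}\label{T1}
TG_\ell^+(x)=W'_\ell(x)+\ell\,G_\ell^-(x/\ell),
\end{equation}
\begin{equation}\label{T2}
TW_\ell(x)=\begin{cases}G_\ell^-(x)&\text{if $x$ is primitive},\\ \ell\,G_\ell^+(x/\ell)&\text{if $x\in\ell\OO_\ell$}.\end{cases}
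\end{equation}

To see this, suppose first that $x\notin\ell\OO_\ell$. If $k=0$, no $\gamma^{-1}x$ is integral. If $k\geqslant1$, exactly one is. For $k=1$ this element is a unit. For $k\geqslant2$ it has the same kernel modulo $\ell$ as $x$, so it is primitive exactly when $x$ is, and then it has the same value of $\chi_\ell$.

Now suppose that $x=\ell x'$, so that $\gamma^{-1}x=\bar\gamma x'$. If $x'$ is imprimitive, so are all the $\bar\gamma x'$. If $x'$ is a unit, the primitive elements among them represent $\mathcal{X}(\ell)$, on which $\chi_\ell$ and $\chi_\ell^2$ have sum zero. In the remaining case, one $\bar\gamma x'$ lies in $\ell\OO_\ell$, and the other $\ell$ are primitive with the same value of $\chi_\ell$ as $x'$. Both \eqref{T1} and \eqref{T2} follow.

For each $p\neq3,\ell$, choose one of the four functions at $p$, taking $W_p$ for almost all $p$. Let $P$ be their product, and write
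$$\langle G\rangle=\frac1{12}\sum_{0\neq x\in\OO}\varphi(x)P(x)G(x)n(x)^{-s}.$$
Since $P(\gamma x)=P(x)$ when $n(\gamma)=\ell$, we have, for any $\mathcal A\subset\OO_\ell$,
\begin{equation}\label{unfold}
\langle\mathbf 1_{\mathcal A}TG\rangle=\frac{\ell^{-s}}{144}\sum_{n(\gamma)=\ell}\ \sum_{x:\ \gamma x\in\mathcal A}\varphi(\gamma x)P(x)G(x)n(x)^{-s}.
\end{equation}
In particular, \eqref{eigen} gives $\langle TG\rangle=a_\ell\ell^{-s}\langle G\rangle$. So \eqref{T1} yields
\begin{equation}\label{lower}
\langle W'_\ell\rangle=a_\ell\,\ell^{-s}\langle G_\ell^+\rangle-\ell^{1-2s}\langle G_\ell^-\rangle.
\end{equation}

The series $Z_r$ has the local function $W'_\ell$ at each $\ell\mid r$, and $W_p$ elsewhere. Apply \eqref{lower} at every $\ell\mid r$. This writes $Z_r$ as a sum of $O(r^\varepsilon)$ series $\EE(F,w_0,s)$, with coefficients $O(r^{-1/2+\varepsilon})$ for $\sigma\geqslant1$. Here
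$$F(x)=\varphi(x)W(x)\prod_{\ell\mid r}\chi_\ell(x)^{\pm1}$$
for primitive $x$ with $r\mid n(x)$, and $F(x)=0$ otherwise. By \eqref{inv} and Lemma \ref{space}, $F\in\cS(r)$. The norm vanishes on $\ell+1$ of the $N_\ell$ points of $\mathbb{P}^1(\OO_K/\ell)$, so $\|F\|\ll r^{-1/2+\varepsilon}$. As $\N r=r^2$, Proposition \ref{eis}(3) gives the stated bound.

To find the residue, take $G=W_\ell$ in \eqref{unfold}. For each prime $\mathfrak p\mid\ell$ of $K$, left multiplication by $\gamma$ has rank one on $\OO/\OO\mathfrak p$, so its kernel is a line. We have $\gamma x\in\ell\OO_\ell$ exactly when $x$ lies on this line for every $\mathfrak p\mid\ell$. Likewise $\gamma x$ is primitive at $\ell$ exactly when $x$ lies on none of these lines. By Proposition \ref{eis}(2), the two conditions multiply the residue of the inner sum by $1/N_\ell$ and $\ell^2/N_\ell$ respectively. Thus \eqref{T2} and \eqref{eigen} give
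$$\ell^{-5/3}\Res\langle G_\ell^+\rangle=\frac{a_\ell\,\ell^{-4/3}}{N_\ell}\Res\langle W_\ell\rangle,\qquad\Res\langle G_\ell^-\rangle=\frac{a_\ell\,\ell^{2/3}}{N_\ell}\Res\langle W_\ell\rangle.$$
Substituting in \eqref{lower}, we find that $\Res\langle W'_\ell\rangle=g(\ell)\Res\langle W_\ell\rangle$. The result follows by induction on the number of prime factors of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{cubes}, we may replace $C(D)$ by $S(D)$, which vanishes when $3\mid D$. Write $\mu^2(D)=\sum_{r^2\mid D}\mu(r)$, and split the sum at $r=Y$, where $Y=X^{13/40}$.

Let $\widetilde\Psi(s)=\int_0^\infty\Psi(x)x^{s-1}dx$. The terms with $r\leqslant Y$ give
$$\sum_{r\leqslant Y,\ 3\nmid r}\frac{\mu(r)}{2\pi i}\int_{\sigma=3}Z_r(s)\widetilde\Psi(s)X^s\,ds.$$
Move the contour to $\sigma=1+\varepsilon$. By Proposition \ref{sieve}, the result is
$$c_0\widetilde\Psi(4/3)X^{4/3}\sum_{r\leqslant Y,\ 3\nmid r}\mu(r)g(r)+O(X^{1+\varepsilon}Y).$$
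Since $g(r)\ll r^{-2+\varepsilon}$, completing the sum costs $O(X^{4/3+\varepsilon}/Y)$, and gives the main term with $c=c_0\prod_{\ell\neq3}(1-g(\ell))$. We have $c>0$ by Lemma \ref{res} and Hasse's bound.

For the terms with $r>Y$, write $D=mn^2k^3$ with $mn$ square-free. Then $r\mid nk$, so $nk>Y$. By \eqref{bound} and the non-negativity of the $L$-values, these terms contribute
$$\ll X^{1/2+\varepsilon}\sum_{\substack{mn^2k^3\ll X\\ nk>Y}}\big(L(E_{mn^2},1)+L(E_{m^2n},1)\big).$$
Restrict $m,n,k$ to dyadic ranges of sizes $U,V,J$. Then $UV^2J^3\ll X$ and $VJ\gg Y$, so $UVJ^2\ll X/Y$ and $U\ll X/Y^2$. By Lemma \ref{moment} of Appendix A, the sum over such a range is at most $O(X^\varepsilon)$ times
\begin{align*}
&J(UV)^{11/9}+J(UV)^{17/18}V^{1/2}+J(UV)^{17/18}U^{1/2}\\
&\qquad\ll(X/Y)^{11/9}+X^{1/2}(X/Y)^{4/9}+(X/Y)^{17/18}X^{1/2}Y^{-1}\ll X^{33/40}.
\end{align*}
So all the errors are $O(X^{53/40+\varepsilon})$.
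\end{proof}

\appendix
\section{}

\begin{lem}\label{moment}
Let $U,V\geqslant1$. Summing over $m\leqslant U$ and $n\leqslant V$ with $mn$ square-free and prime to $3$, we have
$$\sum L(E_{mn^2},1)\ll_\varepsilon(UV)^\varepsilon\Big((UV)^{11/9}+(UV)^{17/18}(U+V)^{1/2}\Big).$$
\end{lem}

\begin{proof}
We use the large sieve of Baier and Young \cite[Theorem 1.4]{BY}. It implies that, for numbers $|b_m|\leqslant1$ supported on square-free integers,
\begin{equation}\label{BY}
\sum_\chi\Big|\sum_{m\leqslant M}b_m\chi(m)\Big|^2\ll(QM)^\varepsilon M\Delta(Q,M),\qquad\Delta(Q,M)=Q^{11/9}+Q^{2/3}M.
\end{equation}
Here $\chi$ runs over the primitive Dirichlet characters of conductor at most $Q$ with $\chi^3=1$.

Fix the classes of $m$ and $n$ modulo $9$. By Section 2, this fixes the root number, which we may take to be $+1$. It also fixes the number $q\in\{9,27\}$ for which the conductor is $q(mn)^2$. By \eqref{hecke} and the functional equation,
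$$L(E_{mn^2},1)=2\sum_{\alpha\equiv1\bmod3}\cs{mn^2}{\alpha}\frac{\bar\alpha}{\N\alpha}\exp\left(-\frac{2\pi\N\alpha}{\sqrt q\,mn}\right).$$
The terms with $\N\alpha>(UV)^{1+\varepsilon}$ are negligible. In the others, separate the variables by $e^{-x}=\frac1{2\pi i}\int_{(\varepsilon)}\Gamma(z)x^{-z}dz$, and remove the condition $(m,n)=1$ by M\"obius inversion. Up to a factor $(UV)^{O(\varepsilon)}$, it remains to bound the sum over $d\leqslant\min(U,V)$ of
$$\sum_{\N\alpha\leqslant(UV)^{1+\varepsilon}}(\N\alpha)^{-1/2}\Big|\sum_{m\leqslant U/d}b_m\cs{m}{\alpha}\Big|\,\Big|\sum_{n\leqslant V/d}b'_n\cs{n}{\alpha}\Big|,$$
with $b_m$ and $b'_n$ as in \eqref{BY}.

Write $\alpha=\alpha_1\alpha_2$, with both factors $\equiv1\bmod3$, where $\N\alpha_1$ is the product of the primes dividing $\N\alpha$ exactly once. Then $\N\alpha_2$ is square-full, so $\sum_{\alpha_2}(\N\alpha_2)^{-1/2}\ll(UV)^\varepsilon$. For fixed $\alpha_2$, absorb $\cs{\cdot}{\alpha_2}$ into the coefficients. The $\cs{\cdot}{\alpha_1}$ are distinct primitive characters of conductor $\N\alpha_1$. By the Cauchy--Schwarz inequality and \eqref{BY}, the range $Q/2<\N\alpha_1\leqslant Q$ contributes
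$$\ll(UV)^\varepsilon\,d^{-1}\left(\frac{UV}{Q}\Delta(Q,U)\Delta(Q,V)\right)^{1/2}.$$
This increases with $Q$. Taking $Q=(UV)^{1+\varepsilon}$ and summing over $d$ proves the lemma.
\end{proof}

\section{Numerical examples}

The sums $C(D)$ are easy to evaluate by hand. For example, $23=4+19=16+7$, and $2$ is not a cube modulo $19$ or modulo $7$. Each decomposition contributes $2(\omega+\omega^2)$, so $C(23)=-4$. In the table, the last row is $\#\Sha(E_D)\cdot\#\Sha(E_{D^2})$, as given by Corollary \ref{corA}.
$$\begin{array}{c|rrrrrrrrrrrrrr}
D&5&10&11&14&19&23&29&37&38&41&46&47&55&73\\\hline
C(D)&2&6&-2&6&0&-4&4&0&12&-4&6&10&6&18\\
\text{product}&1&1&1&1&&4&4&&4&4&1&25&1&1
\end{array}$$
The two zeros agree with $19=3^3-2^3$ and $37=4^3-3^3$.

\begin{remark}
The first terms of Patterson's expansion give $\vartheta(0,1)\approx1.3073$, and so $c\approx0.27$. To this accuracy, $\vartheta(0,1)-\frac13$ agrees with $\Gamma(1/3)^3/(2\pi^2)=L(E,1)/L(1,\eta)$. We have not proved that the two are equal.
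\end{remark}

\end{document}
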